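\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\thin}{X_{\mathrm{thin}}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\axis}{ax}

\title{Exponentially small gaps between simple geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Birman and Series, the simple complete geodesics of a closed hyperbolic surface are nowhere dense. Buser and Parlier showed that they miss a disk whose radius depends only on the genus $g$. We prove that the optimal radius is $e^{-\Theta(g)}$; the best previous upper bound was roughly $g^{-2/3}$. Every surface of genus $g$, however thin, contains a disk of radius $e^{-Cg}$ that no simple complete geodesic enters. On a random surface, and on compact congruence surfaces, every point is within $e^{-cg}$ of a simple closed geodesic. The first statement is proved with McShane gaps and the second with quantitative mixing, following an idea of Gaster, Mart\'inez-Granado and Simon.
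\end{abstract}

\section{Introduction}

How close can the simple geodesics of a hyperbolic surface come to covering it?

Throughout, $X$ is a closed connected oriented hyperbolic surface of genus $g\ge2$. A complete geodesic, closed or not, is \emph{simple} if it never crosses itself. The union of the simple complete geodesics is the \emph{Birman--Series set} $\BS(X)$.

\begin{definition}
The \emph{gap} of $X$ and the \emph{optimal gap in genus $g$} are
\[
\gap(X)=\max_{p\in X}d(p,\BS(X)),\qquad \rho_g=\inf\{\gap(X): X\text{ has genus }g\}.
\]
\end{definition}

Birman and Series \cite{BS85} proved that $\BS(X)$ is nowhere dense, so $\gap(X)>0$. Buser and Parlier proved that $\rho_g>0$ \cite{BP07}, and later gave explicit lower bounds \cite{BP18}. These have the form $e^{-Mg}$ when the systole is bounded below, but the exponent deteriorates in the presence of short geodesics. In the other direction, they recently used surfaces of large systole to show that $\rho_g$ is at most roughly $g^{-2/3}$ along a sequence of genera \cite{BP26}. Since systoles are $O(\log g)$, that route can only give a power of $g$. The following has therefore remained open, even as a choice between polynomial and exponential decay.

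\begin{question}
How fast does $\rho_g$ tend to zero?
\end{question}

We answer it up to the constant in the exponent.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,c_0>0$ such that, for every $g\ge2$,
\[
e^{-C_0g}\le\rho_g\le e^{-c_0g}.
\]
Moreover, a Weil--Petersson random surface of genus $g$ satisfies $e^{-C_0g}\le\gap(X)\le e^{-c_0g}$ with probability tending to $1$ as $g\to\infty$.
\end{theorem}

Our starting point is the work of Gaster, Mart\'inez-Granado and Simon \cite{GMS26} on a different question, the multiplicity of simple lengths on the cusped surfaces $X(n)$. They weigh the gaps left by simple geodesics against a count of simple arcs, using two facts. First, an arc of $\lambda$-length $q$ between two cusps produces a McShane gap of size proportional to $q^{-2}$. Second, a spectral gap, applied to a family of disjoint regions, limits how often a geodesic can run into its own past. We use neither the McShane identity itself nor arithmetic, but we carry both facts over to closed surfaces. The first leads to the lower bound in Theorem~\ref{thm:main} and the second to the upper bound.

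\subsection{Gaps and short geodesics}

The argument of \cite{BS85,BP18} covers $\BS(X)$ by thin strips, one for each combinatorial type of simple segment. The number of types is not uniformly bounded over moduli space: a segment crossing a geodesic of small length $\ell$ can twist about it $1/\ell$ times at bounded cost. We get around this with a dichotomy. Let $N(\ell)$ be the number of unoriented primitive closed geodesics on $X$ of length at most $\ell$, and consider the condition
\begin{equation}\label{eq:sparse}
N(\ell)\le150\,g\sqrt\ell\qquad\text{for all }0<\ell\le1.
\end{equation}

\begin{proposition}\label{prop:mcshane}
If \eqref{eq:sparse} fails, then $\gap(X)\ge c/g^2$ for an absolute constant $c>0$.
\end{proposition}

\begin{proposition}\label{prop:count}
If \eqref{eq:sparse} holds, then $\gap(X)\ge e^{-Cg}$ for an absolute constant $C$.
\end{proposition}

When \eqref{eq:sparse} fails, two collars lie close together, and the arc between them leaves a McShane gap just as if they were cusps. When it holds, all the twisting together multiplies the number of types by only $e^{O(g)}$.

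\subsection{Simple closed geodesics on expander surfaces}

The upper bound comes from a deterministic criterion, which even produces closed geodesics. Write $X=\Gamma\backslash\bH$, and let $\lambda_1(X)$ be the first positive eigenvalue of the Laplacian.

\begin{theorem}\label{thm:dense}
For every $\delta>0$ there are $K>1$ and $c>0$ with the following property. Suppose that $\lambda_1(X)\ge\delta$ and that, for some $H$ with $K\le H\le\log g$,
\begin{enumerate}[label=(\roman*)]
\item for each $z\in\bH$, the elements of $\Gamma$ moving $z$ by at most $H$ lie in a cyclic subgroup;
\item $\sum_\gamma 1/\ell(\gamma)\le H/K$, the sum being over primitive closed geodesics of length at most $K$.
\end{enumerate}
Then every point of $X$ is within $e^{-cg}$ of a simple closed geodesic of length at most $g$.
\end{theorem}

\begin{example}[Congruence surfaces]
If the systole exceeds $K$, then (i) and (ii) hold with $H=K$. The principal congruence surfaces of an indefinite quaternion division algebra over $\mathbb Q$ have systole tending to infinity \cite{BSa94}, and $\lambda_1\ge3/16$ \cite{Sel65,JL70}. So their simple closed geodesics are $e^{-cg}$-dense at all large levels. Surfaces of this kind are the source of the bound $g^{-2/3}$ in \cite{BP26}.
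\end{example}

\subsection{Controlling dead ends}

Buser and Parlier showed that the midpoint of a simple segment of length $2T$ is within $O(e^{-T})$ of $\BS(X)$ \cite[Thm.~1.1]{BP26}. We do not use that theorem, but it indicates what to build: a simple, nearly geodesic path of length comparable to $g$, centered at a prescribed point $p$. A random direction will not do, since on an expander a typical geodesic crosses itself after a length of about $\sqrt g$, up to logarithms.

We grow a broken geodesic from $p$ at both ends, always turning through the same angle at the two ends. Its lift is then symmetric about $p$, so that $p$ stays at the center when the path is straightened. If no turn is available, we retreat one step and try again. Small disks about the resulting dead ends are disjoint, and a definite fraction of the geodesics leaving them return to the explored region. Mixing then shows that dead ends are rare until the explored region has area comparable to $g$. These disks play the part of the return regions in \cite[\S4.3]{GMS26}. The use of depth-first search to find long paths in expanders is borrowed from graph theory \cite{BKS12}.

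\begin{question}
Does $g^{-1}\log\gap(X)$ converge in probability for random surfaces?
\end{question}

\begin{question}
The estimates of \cite{BP18} find a gap inside any prescribed embedded disk, whereas Proposition~\ref{prop:mcshane} chooses its location. Does every embedded disk of a fixed radius contain a gap of radius $e^{-O(g)}$, uniformly over moduli space?
\end{question}

Standard facts are recalled in \S\ref{sec:background}. We prove Proposition~\ref{prop:mcshane} in \S\ref{sec:mcshane}, Proposition~\ref{prop:count} in \S\ref{sec:count} and Theorem~\ref{thm:dense} in \S\ref{sec:dense}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\section{Background on collars, broken geodesics and mixing}\label{sec:background}

\paragraph{Notation.}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants are absolute in \S\ref{sec:mcshane} and \S\ref{sec:count}, and may depend on $\delta$ in \S\ref{sec:dense}. The open ball is $B(x,s)$, and $\mathcal N_s(E)$ is the closed $s$-neighborhood of $E$. The \emph{angle} at a corner of a broken geodesic is the angle between its two edges, so that $\pi$ means no turn.

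\paragraph{Geometry.}
See \cite[Ch.~2 and \S4.1]{Bus92} for (G1)--(G3). Fact (G4) is the local-to-global principle for broken geodesics \cite[Ch.~5]{GH90}.
\begin{enumerate}[label=(G\arabic*)]
\item For $1\ne h\in\Gamma$ we have $\sinh(d(z,hz)/2)=\sinh(\ell(h)/2)\cosh d(z,\axis h)$. In particular $\sinh\inj(x)\le e^{d(x,y)}\sinh\inj(y)$.
\item Primitive closed geodesics of length at most $1$ are simple. They have disjoint embedded collars whose boundary curves have length at least $2$. For $s\le1/2$, the set $\{\inj<s\}$ is a disjoint union of annuli, one about each such geodesic $\gamma$ of length less than $2s$. On that annulus $\sinh\inj(x)=\sinh(\ell(\gamma)/2)\cosh d(x,\gamma)$.
\item If a complete geodesic of $\bH$ passes within $s$ of both ends of a segment of length $2T$, then it passes within $\sinh s/\cosh T$ of the midpoint.
\item There is an absolute constant $D\ge1$ with the following property. Consider a broken geodesic in $\bH$ whose angles are at least $1/8$ and whose consecutive corners are at least $2D$ apart. A subpath of length $L$ with $k$ corners has its ends at distance at least $L-kD$. If the broken geodesic is bi-infinite, it lies within $D$ of a complete geodesic.
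\end{enumerate}

\paragraph{Mixing.}
Let $A_tf(x)$ be the average of $f$ over the endpoints of the geodesics of length $t$ issuing from $x$. The operator $A_t$ is self-adjoint on $L^2(X)$. If $\lambda_1(X)\ge\delta$, there is $\kappa=\kappa(\delta)\in(0,1/2]$ such that
\begin{equation}\label{eq:mixing}
\|A_tf\|_2\lesssim e^{-\kappa t}\|f\|_2\qquad\text{whenever }\textstyle\int_Xf=0.
\end{equation}
Indeed, $A_t$ multiplies each nonconstant eigenfunction by a spherical function, which is $O((1+t)e^{-\beta t})$ where $\beta\in(0,1/2]$ and $\beta(1-\beta)=\min(\delta,1/4)$; see \cite{GK19}.

\section{McShane gaps in collars}\label{sec:mcshane}

The gap found here is the one of \cite{McS98,Mir07}. We must check that it is avoided by all simple complete geodesics, and not only by those orthogonal to the core of the collar.

\begin{lemma}\label{lem:collar}
Let $h\in\Gamma$ have translation length $0<\ell\le1$. If a lift of a simple complete geodesic is at distance $d>0$ from $\axis h$, then $\sinh d>1/\ell$.
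\end{lemma}

\begin{proof}
The lift projects orthogonally onto an interval of $\axis h$ of length $2b$, where $\sinh b\sinh d=1$. It does not cross its image under $h$, so $2b\le\ell$. Hence $\sinh d\ge1/\sinh(\ell/2)>1/\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mcshane}]
Choose $\ell\le1$ with $N(\ell)>150g\sqrt\ell$, and let $\ell_i\le\ell$ be the lengths of the corresponding geodesics. Given $a\ge2$, define $w_i$ by $\ell_i\cosh w_i=a$, and surround every lift of the $i$th geodesic by the open tube of radius $w_i$. By (G2) these tubes are disjoint for $a=2$. Increase $a$ until two of them first become tangent. Each tube projects to an embedded annulus of area $2(a^2-\ell_i^2)^{1/2}\ge a$, so $aN(\ell)\le4\pi g$. It follows that
\begin{equation}\label{eq:a}
2\le a\le4\pi g,\qquad 128a^2\ell<1.
\end{equation}

Use the indices $1,2$ for the two tangent tubes, which may cover the same annulus. In the upper half-plane, place the point of tangency at $i$, and the two axes along $|z|=U=e^{w_1}$ and $|z|=u=e^{-w_2}$. Then
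\[
\frac a{\ell_1}\le U\le\frac{2a}{\ell_1},\qquad\frac{\ell_2}{2a}\le u\le\frac{\ell_2}a,
\]
and \eqref{eq:a} gives $U>512a$ and $u<1/(16a)$. We claim that no lift of a simple complete geodesic meets the box
\[
Q=\Big\{x+iy:\ \frac1{8a}\le x\le\frac3{8a},\quad a\le y\le2a\Big\}.
\]
Since $Q$ contains a hyperbolic disk of radius $\gtrsim a^{-2}\gtrsim g^{-2}$, this proves the proposition.

Suppose that such a lift $\gamma$ passes through $z=x+iy\in Q$. The distance $d_1$ from $z$ to the first axis satisfies
\[
\sinh d_1=\frac{U^2-|z|^2}{2Uy}<\frac U{2a}\le\frac1{\ell_1}.
\]
By Lemma~\ref{lem:collar}, $\gamma$ crosses that axis or is asymptotic to it. So $\gamma$ has an endpoint $\xi$, possibly infinite, with $|\xi|\ge U$. Its other endpoint $\xi'$ satisfies
\[
|\xi'-x|=\frac{y^2}{|\xi-x|}\le\frac{8a^2}U\le8a\ell\le\frac1{16a}.
\]
Thus $u<\xi'\le7/(16a)$. Both endpoints of $\gamma$ lie outside $[-u,u]$, so $\gamma$ is at a positive distance $d_2$ from the second axis, and
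\[
\cosh d_2=\frac{|\xi\xi'-u^2|}{u\,|\xi-\xi'|}\le\frac{U+1}{U-1}\cdot\frac{\xi'}u\le1.01\cdot\frac7{8\ell_2}<\frac1{\ell_2}.
\]
This contradicts Lemma~\ref{lem:collar}.
\end{proof}

\section{Counting simple segments}\label{sec:count}

In this section $X$ satisfies \eqref{eq:sparse}. We run the argument of \cite{BS85,BP18} on a triangulation whose edges carry weights. Triangulations may have loops and multiple edges. A geodesic segment is \emph{generic} if it misses the vertices and its ends and midpoint miss the edges.

\begin{lemma}\label{lem:triangulation}
There is a geodesic triangulation of $X$ with edges of length at most $2$, and there are weights $w_e\in(0,1]$ on its edges, such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_e(1+\log(1/w_e))\lesssim g$;
\item if a generic segment of length $2T\ge2$ crosses each edge $e$ exactly $n_e$ times, then $\sum_ew_en_e\lesssim T$.
\end{enumerate}
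\end{lemma}

\begin{proof}
Let $V$ be a maximal $1$-separated subset of $X$. The Delaunay cells of its preimage in $\bH$ have circumradius at most $1$. Subdividing them equivariantly by diagonals gives a triangulation of $X$ with $3|V|+6g-6$ edges, each of length at most $2$. Put $\iota(x)=\min(1,\inj(x))$. By (G1), $\iota(x)\asymp\iota(y)$ when $d(x,y)\le3$. For each edge $e$ choose an endpoint $v_e$, and set $w_e=\iota(v_e)^4$.

Let $s\le1/2$. By (G2), the set $\{s/2\le\iota<s\}$ has at most $2N(2s)$ components, each of bounded diameter. By \eqref{eq:sparse} it contains $O(g\sqrt s)$ vertices, and summing over dyadic scales gives the same bound for $\{\iota<s\}$. Comparing areas, $\{\iota\ge1/2\}$ contains $O(g)$ vertices. So there are $O(g)$ vertices and edges in all.

The edges with $\iota(v_e)<s$ lie in $\{\iota<Cs\}$. When $Cs\le1/2$, this set is a disjoint union of annuli containing $O(g\sqrt s)$ vertices. A geodesic graph has no contractible monogons or bigons, so by Euler's formula such a graph in an annulus has at most three times as many edges as vertices. Hence $O(g2^{-j/2})$ edges have $\iota(v_e)<2^{-j}$, for every $j\ge0$. Summing over $j$ gives (i).

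Now consider a segment in $\bH$ of length at most $1$, starting at $x$. Any edge that it crosses has both endpoints within distance $3$ of $x$, and has weight $\asymp\iota(x)^4$. The vertices in this ball are at mutual distance $\gtrsim\iota(x)$. So there are $O(\iota(x)^{-2})$ of them, and they span $O(\iota(x)^{-4})$ edges. Each is crossed at most once, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
There are $O(g)$ triangles, so one of them, $\Delta$, has area $\gtrsim1$. Its sides have length at most $2$, so its inradius is $\gtrsim1$. We identify $\Delta$ with one of its lifts.

Let $T>2$, and let $\sigma$ be an oriented, embedded, generic segment of length $2T$ with midpoint in $\Delta$. Its \emph{code} consists of:
\begin{itemize}[noitemsep]
\item the vector $(n_e)$;
\item for the first and last crossings, the edge, the direction of crossing, and the rank of the crossing point along the edge;
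\item the number of crossings before the midpoint.
\end{itemize}
If $C_1$ is the constant in Lemma~\ref{lem:triangulation}(ii), the number of possible vectors is at most
\[
\sum_{(n_e)}\exp\Big(\frac T2-\frac1{2C_1}\sum_ew_en_e\Big)=e^{T/2}\prod_e\big(1-e^{-w_e/(2C_1)}\big)^{-1}\le e^{T/2+O(g)},
\]
by Lemma~\ref{lem:triangulation}(i). The lemma also gives $\sum_en_e\le Te^{O(g)}$. So the number $M$ of codes is at most $T^3e^{T/2+O(g)}$.

The code determines the sequence of crossings. Indeed, after the two end pieces are removed, $\sigma$ meets each triangle in disjoint arcs joining distinct sides. The code specifies which crossing points on each side are ends of these arcs, and there is at most one way to join them by disjoint arcs between distinct sides.

Therefore two segments with the same code, lifted so that their midpoints lie in $\Delta$, begin in a common triangle of $\bH$ and end in a common triangle. Choose one segment for each code and extend its lift to a complete geodesic. By (G3), the midpoint of every $\sigma$ is within $8e^{-T}$ of one of these $M$ geodesics.

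The same holds for each $x\in\BS(X)$ in the interior of $\Delta$, because $x$ is a limit of such midpoints. If $x$ lies on a simple geodesic that is not closed, the subsegment centered at $x$ is embedded, and it remains so after a small generic perturbation. If the geodesic is closed, first replace it by a nearby geodesic asymptotic to it. This is embedded inside the collar, since its distance to the core is strictly monotone.

The $9e^{-T}$-neighborhoods of the $M$ geodesics cover a part of $\Delta$ of area
\[
O(Me^{-T})\le T^3e^{-T/2+O(g)}.
\]
Take $T=Cg$ with $C$ large. Then they cannot cover the disk about the incenter of $\Delta$ whose radius is half the inradius. An uncovered point of this disk is at distance at least $e^{-T}$ from $\BS(X)$.
\end{proof}

\section{Controlling the dead ends}\label{sec:dense}

We now prove Theorem~\ref{thm:dense}. Fix $p\in X$, and let $\kappa$ be as in \eqref{eq:mixing}. We use three scales $r<r'<R$ and two integers:
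\[
r'=\frac{2r}\kappa,\qquad R=\frac{2r'}\kappa,\qquad m=\Big\lfloor\frac H{20R}\Big\rfloor,\qquad n_*=\lfloor e^{-2r'}g\rfloor.
\]
In particular $r'\ge4r$ and $R\ge4r'$. First $r$ is chosen large in terms of $\delta$, and then $K$ is chosen large in terms of $r$. Since $K\le H\le\log g$, we may assume that $H/(40R)\le m\le n_*$ and that $g$ is large in terms of $r$. The symbol $o(1)$ denotes a quantity tending to $0$ as $r\to\infty$, uniformly in $X$ and $p$. Put $\thin=\{\inj\le5R\}$.

The state of the search is recorded as follows. Here $\Pi$ is the current path, $S$ is the union of all edges drawn so far, and $W$ is the set of all nodes created so far.

\begin{definition}
A \emph{configuration of size $n$ and depth $k\ge1$} is a triple $(\Pi,S,W)$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\Pi$ is a unit speed broken geodesic in $X$ with $\Pi(0)=p$. Its corners and ends are the \emph{nodes} $x_{-k},\dots,x_{-1},x_1,\dots,x_k$. The edge $x_{-1}x_1$ has length at least $2R$, the other edges have length $R$, and all angles lie in $[\pi/2,\pi]$. A lift of $\Pi$, with its nodes, is symmetric under the half-turn about the lift of $\Pi(0)$.
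\item $\Pi$ is injective. If $\Pi(s)$ is a node and $|t-s|\ge r$, then $d(\Pi(t),\Pi(s))\ge r$.
\item $W\subset X\setminus\thin$ is an $r'$-separated set of $2n$ points containing the nodes.
\item $S\supset\Pi\cup W$ is a connected finite union of geodesic segments, of total length at most $8Rn$.
\end{enumerate}
\end{definition}

\subsection{The initial path}

Hypotheses (i) and (ii) of Theorem~\ref{thm:dense} are used only in the next lemma.

\begin{lemma}\label{lem:seed}
We have $\area\mathcal N_2(\thin)\le m$, and there is a configuration of size and depth $m$.
\end{lemma}

\begin{proof}
A point of $\mathcal N_2(\thin)$ has injectivity radius at most $5R+2$. By (G1), it lies within $w$ of a primitive closed geodesic of length $\ell\le10R+4$, where $\sinh(\ell/2)\cosh w=\sinh(5R+2)$. Such a neighborhood has area at most $2\ell\sinh w\le4\sinh(5R+2)$. By (ii) there are at most $(10R+4)H/K$ of these geodesics. The first claim follows for large $K$.

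Fix a lift $\tilde p$. By (i), the nontrivial elements moving $\tilde p$ by at most $H$ share an axis. Let $\alpha:[-4mR,4mR]\to\bH$, with $\alpha(0)=\tilde p$, be a segment of the geodesic through $\tilde p$ perpendicular to this axis. If there are no such elements, take any direction.

We claim that $\alpha$ projects isometrically into $X$. If $d(\alpha(s),h\alpha(t))<|s-t|$, then $h\neq1$ moves $\tilde p$ by at most $16mR\le H$. So $h$ preserves the signed distance to the axis. This function is $1$-Lipschitz and has slope $\pm1$ along $\alpha$, a contradiction.

Similarly, an element moving $\alpha(t)$ by at most $10R$ moves $\tilde p$ by at most $18mR\le H$. The systole is at least $1/H$ by (ii). So if $\alpha(t)$ projects into $\thin$, then (G1) places it within $5R+\log(2H)$ of the axis, which is less than $mR/2$ for large $K$. The corresponding values of $|t|$ lie in an interval of length less than $mR$. They therefore miss $[t_0,t_0+mR]$ for $t_0=mR$ or for $t_0=3mR$.

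Let $\Pi$ be the projection of $\alpha|_{[-t_0-mR,\,t_0+mR]}$, with nodes at the parameters $\pm(t_0+iR)$ for $1\le i\le m$. Let $S=\Pi$, and let $W$ be the set of nodes. Then (C1)--(C4) hold.
\end{proof}

\subsection{Blocked directions}

For $z\in X$, a closed set $E\subset X$ and $0\le s\le R$, let $P_z(E,s)$ be the fraction of directions at $z$ whose geodesic meets $E$ at some time in $[s,R]$.

\begin{lemma}\label{lem:hit}
Let $Z\subset X\setminus\thin$ be $2$-separated, and let $a=\area\mathcal N_2(E)$. Then
\[
\sum_{z\in Z}P_z(E,s)\lesssim\frac{R\,|Z|\,a}g+e^{-\kappa s}\sqrt{|Z|\,a}.
\]
\end{lemma}

\begin{proof}
Let $y,z\in\bH$ with $d(y,z)<1$. The rays from $y$ and $z$ to a common ideal point are less than $1$ apart at equal times. The visual measures of $y$ and $z$ differ by a factor of at most $e$.

Let $f$ be the indicator function of $\mathcal N_2(E)$. It follows that the fraction of directions at $z\in Z$ that meet $E$ during $[t,t+1]$ is at most $e\,A_tf(y)$, for every $y\in B(z,1)$. These balls are embedded and disjoint, so their union $B$ has area $\asymp|Z|$. By \eqref{eq:mixing}, the sum over $z$ of these fractions is
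\[
\lesssim\int_BA_tf\lesssim\frac{|Z|\,a}g+e^{-\kappa t}\sqrt{|Z|\,a}.
\]
Now sum over the times $t=s,s+1,\dots$ not exceeding $R$.
\end{proof}

Given a configuration and $z\in W$, call a direction at $z$ \emph{blocked} if its geodesic $c:[0,R]\to X$ satisfies at least one of the following:
\begin{enumerate}[label=(B\arabic*)]
\item $c(t)\in\mathcal N_5(S)$ for some $t\in[r/2,R]$;
\item $c(t)\in\mathcal N_r(W)$ for some $t\in[r'/2,R]$;
\item $c(R)\in\mathcal N_{r'}(S)\cup\thin$.
\end{enumerate}
Larger obstacles are tested only at later times, when the flow has mixed more. Let $b(z)$ be the fraction of directions at $z$ that are blocked. It cannot decrease when $S$ and $W$ grow.

\begin{lemma}\label{lem:blocked}
In a configuration of size $n\in[m,n_*]$, every $Z\subset W$ satisfies
\[
\sum_{z\in Z}b(z)\le o(1)\sqrt{|Z|\,n}.
\]
\end{lemma}

\begin{proof}
By (C3), (C4) and Lemma~\ref{lem:seed}, the $2$-neighborhoods of the three obstacles have areas $O(Rn)$, $O(e^rn)$ and $O(Re^{r'}n)$. Apply Lemma~\ref{lem:hit} to them with $s=r/2$, $r'/2$ and $R$ respectively:
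\[
\sum_{z\in Z}b(z)\lesssim R^2e^{r'}\frac ng\,|Z|+\Big(\sqrt R\,e^{-\kappa r/2}+e^{r/2-\kappa r'/2}+\sqrt R\,e^{r'/2-\kappa R}\Big)\sqrt{|Z|\,n}.
\]
Since $n\le e^{-2r'}g$ and $|Z|\le2n$, the first term is at most $R^2e^{-r'}\sqrt{2|Z|n}$. Since $\kappa r'=2r$, $\kappa R=2r'$ and $R\asymp r$, every coefficient of $\sqrt{|Z|n}$ is $o(1)$.
\end{proof}

\subsection{The search}

\begin{lemma}\label{lem:extend}
If $b(x_k)<1/8$ and $b(x_{-k})<1/8$, then one can add an edge at each end of $\Pi$ to obtain a configuration of size $n+1$ and depth $k+1$. The new edges are added to $S$, and the new ends to $W$.
\end{lemma}

\begin{proof}
For $\theta\in[-\pi/2,\pi/2]$, let $c_\pm:[0,R]\to X$ be the geodesic obtained by following $\Pi$ outward to $x_{\pm k}$ and turning left through $\theta$. A half-turn preserves orientation, so adding $c_+$ and $c_-$ preserves (C1).

By (C3), there is at most one geodesic segment of length at most $4R$ from $x_k$ to $x_{-k}$, and its length is at least $r'$. If it exists, discard those $\theta$ for which $c_+$ or $c_-$ makes an angle less than $\pi/8$ with it. This removes a set of measure at most $\pi/2$. Each of $c_\pm$ is blocked for a set of $\theta$ of measure less than $\pi/4$. So we can choose a remaining $\theta$ for which neither is blocked.

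Two lifts of $c_+$ and $c_-$ whose initial points are more than $4R$ apart stay more than $2R$ apart. To any other pair of lifts we apply (G4), with two corners. As $r'\ge2D+1$, we get
\[
d(c_+(s),c_-(t))\ge\min(2R,\,s+t+1).
\]
Thus the new edges are disjoint, and the endpoint of each is at least $R$ from the other edge. Each is isometrically embedded, since $\inj(x_{\pm k})>5R$.

By (C2), $\Pi$ meets the embedded ball $B(x_k,r)$ in a single radius. So $c_+(t)\notin\Pi$ for $0<t<r/2$, and the same holds for $t\ge r/2$ because (B1) fails. Next, $c_+$ stays at least $r$ away from $W\setminus\{x_k\}$. For $t\le r'/2$ this follows from (C3), and for $t\ge r'/2$ from the failure of (B2). Finally, since (B3) fails, $c_+(R)$ lies outside $\thin$ and is more than $r'$ from $S$. The same statements hold for $c_-$. Together they give (C2) and (C3), and (C4) is clear.
\end{proof}

\begin{proposition}\label{prop:search}
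There is a configuration of size $n_*$ and depth at least $3n_*/4$.
\end{proposition}

\begin{proof}
Start from Lemma~\ref{lem:seed}, and repeat the following while $n<n_*$. If Lemma~\ref{lem:extend} applies, extend the path. Otherwise choose an end $z\in\{x_k,x_{-k}\}$ with $b(z)\ge1/8$ and call it a \emph{dead end}. Then retreat by deleting the last edge at both ends of $\Pi$, leaving $S$ and $W$ unchanged.

Let $Z$ be the set of dead ends declared up to any given moment. They are distinct, because deleted nodes remain in $W$ and new nodes avoid $W$. Each still has $b(z)\ge1/8$. Lemma~\ref{lem:blocked} gives $|Z|/8\le o(1)\sqrt{|Z|n}$, so $|Z|\le n/4$ for large $r$.

This bound holds in particular just after a dead end is declared. Hence the depth after every step is $n-|Z|\ge3n/4>0$. So a retreat is always possible when it is called for, and it preserves (C1)--(C4). Each step increases $n+|Z|$, which is at most $5n_*/4$. The process therefore stops, and then $n=n_*$.
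\end{proof}

\subsection{Closing up}

Fix the configuration of Proposition~\ref{prop:search}, and put $U_\pm=\{x_{\pm i}:k/2<i\le k\}$. Then $|U_\pm|\ge n_*/4$. A geodesic $c:[0,R]\to X$ starting at a node is \emph{good} if it is not blocked and makes an angle of at least $1/4$ with the edge of $\Pi$ leading back toward $p$.

\begin{lemma}\label{lem:meet}
There are good geodesics $c_\pm$ starting in $U_\pm$ with $d(c_+(R),c_-(R))<2$.
\end{lemma}

\begin{proof}
Let $V_\pm$ be the union of the balls $B(c(R),1)$ over good geodesics starting in $U_\pm$. It suffices to show that each has more than half the area of $X$. We treat $V_+$.

Choose $z\in U_+$, then $y\in B(z,1)$, then a direction at $y$, all uniformly. Let $y'$ be the point at time $R$ in that direction. If $f$ is the probability density of $y$, then $\|f\|_2\asymp n_*^{-1/2}$, and $y'$ has density $A_Rf$. By Cauchy--Schwarz and \eqref{eq:mixing},
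\[
\Big\|A_Rf-\frac1{\area X}\Big\|_1\lesssim e^{-\kappa R}\sqrt{g/n_*}\lesssim e^{-r'}=o(1).
\]
As in Lemma~\ref{lem:hit}, consider the ray from $z$ asymptotic to the chosen ray from $y$. Its direction has density at most $e$ with respect to the uniform law. By Lemma~\ref{lem:blocked}, the average of $b$ over $U_+$ is $o(1)$. So the initial segment of length $R$ of this ray fails to be good with probability at most $e\,(o(1)+\frac1{4\pi})<\frac13$. When it is good, $y'\in V_+$. Thus $\area V_+\ge(\frac23-o(1))\area X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let the geodesics $c_+$ and $c_-$ of Lemma~\ref{lem:meet} start at $x_i$ and $x_{-j}$, and let $\Pi'$ be the part of $\Pi$ between these nodes. Lift $c_\pm$ to $\bH$ so that their endpoints are less than $2$ apart. Let $\tau$ be the segment from $c_+(0)$ to $c_-(0)$. By (C3), its length lies between $r'$ and $2R+2$, and it embeds in $X$.

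Consider the triangle with sides $\tau$, $c_+$ and $\sigma=[c_-(0),c_+(R)]$. The side $\sigma$ lies within $2$ of $c_-$. As in Lemma~\ref{lem:extend}, $c_-$ stays at least $r$ from $c_+(0)$. So $\sigma$ subtends an angle $O(e^{-r})$ at $c_+(0)$. Since $c_+$ is good, $\tau$ makes an angle of at least $1/8$ with $\Pi'$ at $x_i$. The same argument applies at $x_{-j}$.

Triangles in $\bH$ are $1$-thin, so $\tau\subset\mathcal N_3(c_+\cup c_-)$. Suppose that a point of $\tau$ projects into $\Pi'\subset S$. Since (B1) fails for $c_\pm$, this point is within $3$ of some $c_\pm(t)$ with $t<r/2$. It is therefore less than $r$ from an end of $\tau$. By (C2), $\Pi'$ meets the embedded $r$-ball about that end in a single radius, which makes a positive angle with $\tau$. So the point is the end itself.

Hence $\Pi'$ and the projection of $\tau$ form a simple closed curve. Its length is at most $8Rn_*+2R+2\le g$, its edges have length at least $r'$, and its angles are at least $1/8$. By (G4) the curve is essential, and a bi-infinite lift of it lies within $D$ of a lift $\tilde\gamma$ of its geodesic representative $\gamma$. Being freely homotopic to a simple curve, $\gamma$ is simple, and $\ell(\gamma)\le g$.

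Let $l=\lceil k/2\rceil\le\min(i,j)$, and consider one copy of $\Pi'$ in this lift. By (C1), the point $\tilde p$ is the midpoint of $[\tilde x_{-l},\tilde x_l]$. By (G4), $d(\tilde p,\tilde x_l)\ge l(R-D)\ge n_*$. Since $\tilde\gamma$ passes within $D$ of both $\tilde x_{\pm l}$, fact (G3) gives
\[
d(p,\gamma)\le\frac{\sinh D}{\cosh n_*}\le e^{-cg},\qquad c=\tfrac12e^{-2r'}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Propositions~\ref{prop:mcshane} and~\ref{prop:count} give $\gap(X)\ge e^{-C_0g}$ for every $X$. For the upper bound we use three results on Weil--Petersson random surfaces as $g\to\infty$.
\begin{itemize}
\item There is an absolute $\delta>0$ such that $\lambda_1(X)\ge\delta$ with probability tending to $1$ \cite{Mir13}.
\item With probability tending to $1$, for every $z\in\bH$ the elements of $\Gamma$ moving $z$ by at most $\frac1{10}\log g$ lie in a cyclic subgroup. This is a consequence of the tangle-free property established in \cite{MT22}.
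\item For fixed $L$, the number $N(L)$ converges in law to a Poisson variable of mean $\int_0^L\frac{\cosh t-1}t\,dt$ \cite{MP19}.
\end{itemize}
Let $K=K(\delta)$ be as in Theorem~\ref{thm:dense}, and take $H=\frac1{10}\log g$. By the third result, both $N(K)$ and the reciprocal of the systole are bounded in probability. Hence so is the sum in hypothesis (ii), whereas $H/K\to\infty$. All the hypotheses of Theorem~\ref{thm:dense} therefore hold with probability tending to $1$, and they imply $\gap(X)\le e^{-cg}$.

In particular $\rho_g\le e^{-cg}$ for all large $g$. In any genus, the complement of a maximal geodesic lamination consists of ideal triangles, so $\rho_g\le\frac12\log3<1$. Decreasing $c$ takes care of the finitely many remaining genera. \qed

\end{document}
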